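# Edge contractions in non-PL spheres and minors of embedded complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The link condition decides which edge contractions preserve a closed PL manifold, and it underlies Nevo's theory of minors of simplicial complexes. Nevo asked whether it also preserves the homeomorphism type of an arbitrary triangulated closed manifold. We show that it does so precisely in dimensions at most four, and we identify the only obstruction in higher dimensions. As a consequence, Nevo's conjecture that embeddability in $S^m$ passes to minors, proved by Melikhov for PL embeddings, is false for topological embeddings for every $m\geq5$. We also prove the sharp substitute: every minor of a complex in $S^m$ embeds in $S^{m+1}$.

## 1. Introduction

The contraction $K/uv$ of an edge $uv$ in a simplicial complex $K$ is formed by identifying its two vertices. The edge satisfies the link condition if $\operatorname{lk}u\cap\operatorname{lk}v=\operatorname{lk}uv$. Such contractions are used to simplify meshes in computational topology and to run inductions on face numbers of spheres. Together with deletions, they generate the higher minors of Nevo [17], which extend graph minors to all dimensions.

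Dey, Edelsbrunner, Guha and Nekhayev [10] showed that contractions satisfying the link condition preserve closed manifolds of dimension at most three. Nevo [17, Theorem 1.4] extended this to PL triangulations in every dimension. He then asked whether such a contraction preserves the homeomorphism type, or at least the homotopy type, of *any* triangulation of a closed manifold [17, Problem 5.1]. The homotopy type is always preserved, by a theorem of Attali, Lieutier and Salinas [2]. We settle the question about homeomorphism type.

Nevo also conjectured that if $K$ embeds in $S^m$, then so does every minor of $K$ [17, Conjecture 1.3]. In support of this, he proved that vanishing of the van Kampen obstruction passes to minors. Melikhov [15, Proposition 1.21 and the surrounding discussion] proved the conjecture under the standing convention that all maps are PL. The van Kampen obstruction applies to all topological embeddings, however, and some complexes embed only topologically. We study the conjecture for these embeddings.

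Our approach is to reverse the contraction. In Construction 3.1 we split a vertex into an edge by dividing its link into two pieces. In Theorem 3.4 we show that, in dimensions at least five, a contraction satisfying the link condition preserves a closed manifold if and only if the new vertex has simply connected link. This rules out the candidate counterexample proposed in [17].

In Construction 3.8 we produce, for every $m\geq5$, a triangulation of $S^m$ on $15m-28$ vertices in which one such contraction gives a non-manifold. The way we divide the link is due to Ancel and Guilbault [1], who cut homology spheres into two acyclic pieces in order to find wild arc spines of contractible manifolds. In our setting the wild arc is the contracted edge. By Theorem 3.11, every homology manifold of dimension at least five arises, after subdivision, by such contractions from a triangulated manifold. From dimension six on, no algorithm can tell whether a given contraction of a sphere is again a sphere, so no computable refinement of the link condition decides the question.

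In Theorem 4.2 we deduce that topological embeddability in $S^m$ is not closed under minors for $m\geq5$, even among complexes of dimension $m-1$. Although a minor may involve arbitrarily many contractions, the loss does not accumulate. In Theorem 5.5 we prove that one extra dimension always suffices.

The conjecture is true when $m\leq3$ or $\dim K\leq m-3$, because in those ranges topological embeddability implies PL embeddability [3, 5]. We do not decide whether the extra dimension is ever needed when $m=4$ or $\dim K=m-2$.

## 2. Preliminaries

### 2.1. Edge contractions and minors

All simplicial complexes are finite and contain the empty face. We use the same letter for a complex and its geometric realisation. An *embedding* is a continuous injection. We write $*$ for the join, $K^{(j)}$ for the $j$-skeleton, $|\sigma|$ for the number of vertices of a face, and $K\setminus w$ for the subcomplex of faces not containing the vertex $w$. Differences of spaces are written with a minus sign.

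A *missing face* of $K$ is a minimal non-face. An edge satisfies the link condition exactly when it lies in no missing face.

**Definition 2.1** ([17]). An edge of $K$ is *admissible* if it lies in no missing face of dimension at most $\dim K$. A *minor* of $K$ is a complex obtained by repeatedly passing to subcomplexes and contracting admissible edges.

Nevo also allows two vertices of a $0$-dimensional complex to be identified. This has the same effect as deleting one of them.

### 2.2. Homology manifolds and cell-like maps

Homology has integer coefficients unless stated otherwise. A complex is a *homology $m$-manifold* if the link of each non-empty face $\sigma$ has the reduced homology of $S^{m-|\sigma|}$. Equivalently, it has the local homology of $\mathbb R^m$ at every point. It is a *homology $m$-sphere* if it also has the homology of $S^m$. Links in homology manifolds are homology spheres, and homology spheres satisfy Alexander duality. Every triangulation of a closed manifold is a homology manifold.

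**Theorem 2.2** (Cannon and Edwards [6, 11]; see [19, Theorem 2.2]). *For $m\geq5$, a homology $m$-manifold is a topological manifold if and only if all its vertex links are simply connected. The condition is necessary for every $m\geq3$.*

We also use Newman's theorem [18] that a closed topological $m$-manifold homotopy equivalent to $S^m$ is homeomorphic to $S^m$ when $m\geq5$.

A proper surjection is *cell-like* if its fibres have the shape of a point, as contractible polyhedra do. The following facts can be found in [8, 13].

- A proper surjection of locally compact absolute neighbourhood retracts (ANRs) is cell-like if and only if it restricts to a homotopy equivalence over every open set. In particular, such maps are closed under composition.
- If $\pi\colon M\to Y$ is a cell-like map from a manifold onto a finite-dimensional metric space, then $Y$ is an ANR. Moreover, each map $D^2\to Y$ can be approximated by maps $\pi\circ\delta$ with $\delta\colon D^2\to M$.

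A metric space has the *disjoint discs property* if any two maps from $D^2$ into it can be approximated by maps with disjoint images. The *disjoint arc-disc property* is the same requirement for a map from $[0,1]$ and a map from $D^2$.

**Theorem 2.3** (Edwards [11]; see [8, 9]). *Let $M$ be a manifold without boundary of dimension at least five, and let $M\to Y$ be a cell-like map onto an ANR with the disjoint discs property. Then $Y$ is homeomorphic to $M$. This applies in particular if $Y$ is a manifold of the same dimension.*

**Theorem 2.4** (Daverman [7]; see [8, §26]). *If a locally compact ANR $Y$ has the disjoint arc-disc property, then $Y\times\mathbb R$ has the disjoint discs property.*

## 3. Non-manifold contractions via vertex splitting

We first describe all the complexes that contract onto a given one.

**Construction 3.1.** Let $w$ be a vertex of a complex $X$ with link $\Sigma$. Write $\Sigma=A\cup B$ as a union of subcomplexes, and put $L=A\cap B$. For new vertices $u$ and $v$, the *splitting* of $X$ at $w$ is
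$$K=(X\setminus w)\cup(u*A)\cup(v*B)\cup(uv*L).$$
In $K$ we have
$$\operatorname{lk}u=A\cup(v*L),\qquad \operatorname{lk}v=B\cup(u*L),\qquad \operatorname{lk}uv=L. \tag{3.1}$$
Hence $uv$ satisfies the link condition, and $K/uv=X$. Conversely, every edge satisfying the link condition arises in this way, with $A=(\operatorname{lk}u)\setminus v$ and $B=(\operatorname{lk}v)\setminus u$.

**Lemma 3.2.** *The contraction $K\to X$ is cell-like, and hence a homotopy equivalence. For every non-empty face $\tau$ of $X\setminus w$, the links $\operatorname{lk}_K\tau$ and $\operatorname{lk}_X\tau$ are homotopy equivalent.*

*Proof.* The map is one-to-one over $X\setminus w$. The faces mapping onto $w\cup\sigma$ are $u\cup\sigma$ if $\sigma\in A$, $v\cup\sigma$ if $\sigma\in B$, and $uv\cup\sigma$ if both hold. So every fibre is a point or a segment.

If $\tau\notin\Sigma$, its two links are equal. If $\tau$ lies in exactly one of $A$ and $B$, they differ only by renaming $w$. If $\tau\in L$, then $\operatorname{lk}_K\tau$ is the splitting of $\operatorname{lk}_X\tau$ at $w$ given by $\operatorname{lk}_A\tau$ and $\operatorname{lk}_B\tau$, so the first statement applies to it. ∎

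**Lemma 3.3.** *The complex $K$ is a homology $m$-manifold if and only if $X$ is a homology $m$-manifold and $\operatorname{lk}u$, $\operatorname{lk}v$ are homology $(m-1)$-spheres.*

*Proof.* By Lemma 3.2, only faces containing $u$, $v$ or $w$ need to be considered. The link in $K$ of a face containing $u$ or $v$ is a link in $\operatorname{lk}u$ or $\operatorname{lk}v$. This proves sufficiency.

Suppose that $K$ is a homology $m$-manifold, so that its vertex links are homology spheres. Let $\tau\in\Sigma$, possibly empty, and put $j=m-1-|\tau|$. We must show that $\operatorname{lk}_X(w\cup\tau)=\operatorname{lk}_\Sigma\tau$ has the homology of $S^j$. If $\tau\notin L$, this complex equals $\operatorname{lk}_K(u\cup\tau)$ or $\operatorname{lk}_K(v\cup\tau)$.

If $\tau\in L$, let $A',B',L'$ be its links in $A,B,L$. The complex $A'$ is obtained by deleting the vertex $v$ from the homology $j$-sphere $\operatorname{lk}_K(u\cup\tau)$. It is therefore acyclic by Alexander duality, and so is $B'$. Their intersection $L'=\operatorname{lk}_K(uv\cup\tau)$ is a homology $(j-1)$-sphere. By the Mayer–Vietoris sequence, $A'\cup B'$ has the homology of $S^j$. ∎

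### 3.1. A criterion for preserving the homeomorphism type

**Theorem 3.4.** *Let $K$ triangulate a closed $m$-manifold, and let $uv$ satisfy the link condition. Let $\Sigma$ be the link of the new vertex in $X=K/uv$. If $m\leq4$, then $X$ is homeomorphic to $K$. If $m\geq5$, the following are equivalent:*

1. *$X$ is homeomorphic to $K$;*
2. *$X$ is a topological manifold;*
3. *$\Sigma$ is simply connected.*

*Proof.* Homology spheres of dimension at most two are PL spheres. For $m=4$, the vertex links are therefore closed $3$-manifolds. They are simply connected by Theorem 2.2, so they are PL spheres by Perelman's theorem [16]. Thus $K$ is a PL manifold whenever $m\leq4$, and $X$ is PL homeomorphic to $K$ by [17, Theorem 1.4].

Let $m\geq5$. By Lemma 3.3, $X$ is a homology manifold. By Lemma 3.2 and Theorem 2.2, all its vertex links other than $\Sigma$ are simply connected. Hence (2) and (3) are equivalent by Theorem 2.2. Clearly (1) implies (2). The converse follows from Theorem 2.3, since $K\to X$ is cell-like. ∎

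**Remark 3.5.** For $m\geq5$, equation (3.1) shows that the image of $\pi_1(L)$ normally generates both $\pi_1(A)$ and $\pi_1(B)$. So if $L=\operatorname{lk}uv$ is simply connected, then so is $\Sigma$, and the contraction preserves the manifold. The candidate in [17] is the join of a triangle boundary with the Poincaré sphere, with an edge that has one end in each factor. The link of that edge is $S^0*S^2=S^3$, so it is not a counterexample.

### 3.2. A construction of non-manifold contractions

We want to split a vertex whose link is not simply connected into two vertices whose links are. The following kind of subcomplex, modelled on [1], makes this possible.

**Definition 3.6.** Let $\Sigma$ be a homology $n$-sphere, $n\geq4$. A subcomplex $A$ is a *core* of $\Sigma$ if

1. $A$ is an acyclic PL $n$-manifold with boundary, contained in an open subset of $\Sigma$ that is a PL manifold;
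2. the maps $\pi_1(\partial A)\to\pi_1(A)$ and $\pi_1(A)\to\pi_1(\Sigma)$ are onto.

To split *along a core* $A$, we take $B$ to be the closure of $\Sigma-A$. Then $L=\partial A$, and near $L$ the complex $B$ is a PL manifold with boundary $L$ [20, Chapter 3].

**Proposition 3.7.** *If a vertex is split along a core of its link, then $\operatorname{lk}u$ and $\operatorname{lk}v$ are simply connected homology $n$-spheres.*

*Proof.* By (3.1), $\operatorname{lk}u\simeq A/L$ and $\operatorname{lk}v\simeq B/L=\Sigma/A$. Since $A$ is acyclic, Lefschetz duality shows that $A/L$ has the homology of $S^n$ and that the closed manifold $L$ has the homology of $S^{n-1}$. Also $\widetilde H_*(\Sigma/A)\cong\widetilde H_*(\Sigma)$.

Each of the two links has the local homology of $\mathbb R^n$ at its cone point, because $L$ is a homology $(n-1)$-sphere. At the other points of the cone, including those of $L$, it is a PL manifold. Elsewhere it agrees locally with $\Sigma$. So both links are homology $n$-spheres.

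Finally, $\pi_1(A/L)$ and $\pi_1(\Sigma/A)$ are trivial by van Kampen's theorem and Definition 3.6(2). ∎

**Construction 3.8.** Fix $m\geq5$. Let $P$ be the $16$-vertex triangulation of the Poincaré homology $3$-sphere of Björner and Lutz [4]. Deleting a vertex gives an acyclic $3$-manifold $D$ with $\partial D=S^2$ and $\pi_1(D)=\pi_1(P)\neq1$. Give
$$N=D\times\Delta^{m-3}$$
the standard product triangulation, which has no new vertices and in which products of faces are subcomplexes. Put
$$\Sigma=\partial N,\qquad X_m=N\cup(w*\Sigma),\qquad A=D\times F,$$
where $F$ is a facet of $\Delta^{m-3}$.

As $N$ is an acyclic PL $m$-manifold, $\Sigma$ is a PL manifold and a homology $(m-1)$-sphere. Apply van Kampen's theorem to
$$\Sigma=(D\times\partial\Delta^{m-3})\cup(S^2\times\Delta^{m-3}).$$
For $m=5$ the second piece kills the circle factor of the first, and for $m>5$ the sphere $\partial\Delta^{m-3}$ is simply connected. In both cases, for a vertex $x$ of $F$, the inclusion $D\times\{x\}\to\Sigma$ is an isomorphism on fundamental groups.

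Since $\dim F\geq1$, we have $D\times\{x\}\subset\partial A$. Hence $A$ is a core of $\Sigma$. Let $K_m$ be the splitting of $X_m$ at $w$ along $A$. It has $15(m-2)+2$ vertices.

**Theorem 3.9.** *For every $m\geq5$, the complex $K_m$ is a triangulation of $S^m$ on $15m-28$ vertices. Its edge $uv$ satisfies the link condition, but $K_m/uv$ is not a topological manifold.*

*Proof.* The complex $X_m$ is a PL manifold away from $w$, and the link of $w$ is a homology sphere. So $X_m$ is a homology manifold. By Proposition 3.7 and Lemmas 3.2 and 3.3, $K_m$ is a homology manifold with simply connected vertex links. It is a topological manifold by Theorem 2.2.

Next, $K_m\simeq X_m\simeq N/\partial N$. This space has the homology of $S^m$ by Lefschetz duality. It is simply connected because $\pi_1(\partial N)\to\pi_1(N)$ is onto. So $K_m$ is homeomorphic to $S^m$ by Newman's theorem.

On the other hand, the link of $w$ in $K_m/uv=X_m$ has fundamental group $\pi_1(P)\neq1$. So $X_m$ is not a manifold. ∎

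Theorems 3.4 and 3.9 answer Nevo's problem in every dimension.

### 3.3. Contractions onto arbitrary homology manifolds

Cores are not special to the example above. For manifolds, the next lemma goes back to [1]. We give a proof that allows singular points.

**Lemma 3.10.** *For $n\geq4$, every homology $n$-sphere $\Sigma$ has a subdivision containing a core.*

*Proof.* Let $S=\Sigma^{(n-4)}$. The links of faces outside $S$ have dimension at most two, so $\Sigma-S$ is a PL manifold. It deformation retracts onto the subcomplex $E$ of the barycentric subdivision spanned by the barycentres of faces outside $S$. Let $M$ be a regular neighbourhood of $E$ in $\Sigma-S$.

By Alexander duality, $M$ is connected and $H_1(M)=0$. We recover $\Sigma$ from $E$ by attaching the dual cones of the faces of $S$, in order of decreasing dimension of the face. Each is a cone on a connected complex, so $\pi_1(M)\to\pi_1(\Sigma)$ is onto.

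Choose a handle decomposition of $M$ with one $0$-handle, and let $M_1$ be its union with the $1$-handles. The attaching circles of the $2$-handles generate $H_1(M_1)\cong\mathbb Z^r$. Since $n\geq4$, sliding one $2$-handle over another can add or subtract the corresponding classes [20, Chapter 6]. After such slides, $r$ of the attaching circles form a basis of $H_1(M_1)$.

Let $A$ be the union of $M_1$ with these $r$ handles. Then $A$ is acyclic, and $\pi_1(A)\to\pi_1(M)$ is onto. Read upside down, $A$ is built from a collar of $\partial A$ by handles of index at least $n-2\geq2$. Hence $\pi_1(\partial A)\to\pi_1(A)$ is onto. Subdivide $\Sigma$ so that $A$ is a subcomplex. ∎

**Theorem 3.11.** *Let $X$ be a homology $m$-manifold, $m\geq5$. Then a subdivision of $X$ is obtained from a triangulated closed manifold by a sequence of contractions satisfying the link condition. If $X$ is a simply connected homology sphere, this manifold is $S^m$.*

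*Proof.* After two barycentric subdivisions, the original vertices $w_1,\dots,w_s$ have disjoint closed stars. By Lemma 3.10, we can subdivide each of their links so that it contains a core. Cone these subdivisions to the $w_i$, and extend to a subdivision $X'$ of $X$.

Any other vertex of $X'$ lies in the interior of a face $\sigma$ of $X$ of positive dimension. Its link is homeomorphic to $\partial\sigma*\operatorname{lk}_X\sigma$. This is the suspension of a homology $(m-2)$-sphere, so it is simply connected.

Now split each $w_i$ along its core. Each splitting leaves unchanged the links of the other $w_j$ and of the vertices created earlier. By Proposition 3.7 and Lemmas 3.2 and 3.3, the result is a homology manifold with simply connected vertex links, homotopy equivalent to $X$. Theorem 2.2 and Newman's theorem complete the proof. ∎

**Corollary 3.12.** *Fix $m\geq6$, and consider pairs consisting of a triangulation $K$ of $S^m$ and an edge $uv$ satisfying the link condition.*

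1. *Every finitely presented group $G$ with $H_1(G)=H_2(G)=0$ is the fundamental group of the link of the new vertex in some $K/uv$.*
2. *No algorithm decides, for all such pairs, whether $K/uv$ is homeomorphic to $S^m$.*

*Proof.* Let $\Sigma=A\cup B$ be a homology $(m-1)$-sphere for which the first two complexes in (3.1) are simply connected homology $(m-1)$-spheres. Split both poles of the suspension of $\Sigma$ using $A$ and $B$. As in Theorem 3.11, this gives a triangulation $K$ of $S^m$. Contracting one of the two new edges restores a vertex with link $\Sigma$. By Lemma 3.10 and Proposition 3.7, every homology $(m-1)$-sphere has such a decomposition after subdivision.

Part (1) now follows from Kervaire's theorem [12] that each such $G$ is the fundamental group of a smooth homology $n$-sphere for every $n\geq5$.

For (2) we use Novikov's theorem (see [21, 14]). For each $n\geq5$, it gives a computable sequence of PL homology $n$-spheres for which simple connectivity is undecidable. Given a member with $n=m-1$, enumerate all complexes PL homeomorphic to it by stellar moves, together with all their decompositions $A\cup B$. Being a homology sphere is decidable, and simple connectivity can be confirmed in finite time when it holds. Running these tests in parallel, we eventually find a decomposition as above, and hence compute $K$ and $uv$. By Theorem 3.4, $K/uv$ is a sphere exactly when the given homology sphere is simply connected. ∎

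## 4. Non-embeddable minors detected by skeleta

We next show that the singular vertex of $X_m$ obstructs embeddings even after all $m$-simplices are removed. Matoušek, Tancer and Wagner [14] used such skeleta of homology spheres to obstruct PL embeddings. For a wild embedding the complementary regions need not be balls, so we only map them into simplices.

**Proposition 4.1.** *Let $X$ be a homology $m$-sphere, $m\geq3$. If $H=X^{(m-1)}$ embeds in $S^m$, then every vertex link of $X$ is simply connected.*

*Proof.* Identify $H$ with its image, and let $\sigma$ be an $m$-simplex of $X$. The space $H-\partial\sigma$ deformation retracts onto the full subcomplex of $H$ on the vertices outside $\sigma$. This has the same $1$-skeleton as the corresponding full subcomplex of $X$, which is acyclic by Alexander duality. So $H-\partial\sigma$ is connected.

By the Jordan–Brouwer theorem, $S^m-\partial\sigma$ has two components, each with frontier $\partial\sigma$. One of them, say $V_\sigma$, misses $H$ and is therefore a component of $S^m-H$. Different simplices give different components, since the frontiers differ.

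If $X$ has $f$ simplices of dimension $m$, then $H_{m-1}(H)$ has rank $f-1$. By Alexander duality, $S^m-H$ has exactly $f$ components. Hence
$$S^m=H\cup\bigcup_\sigma V_\sigma.$$

By Tietze's theorem, the identity of $\partial\sigma$ extends to a map $r_\sigma\colon\overline{V_\sigma}\to\sigma$. Let $b_\sigma$ be the barycentre of $\sigma$, and put $t(x)=\min\{1,\operatorname{dist}(x,\partial\sigma)\}$. After replacing $r_\sigma$ by $(1-t)r_\sigma+tb_\sigma$, we may assume that it sends $V_\sigma$ into the interior of $\sigma$. These maps glue to a continuous map $r\colon S^m\to X$ which is the identity on $H$ and satisfies $r^{-1}(w)=\{w\}$ for every vertex $w$.

Fix a vertex $w$, with open star $O$ in $X$, and let $p\colon O-w\to\operatorname{lk}w$ be the radial projection. Choose a small round open ball $U\subset S^m$ about $w$ with $r(U)\subset O$. Let $\gamma$ be an edge loop in $\operatorname{lk}w$. The cone $w*\gamma$ lies in $H$, because $m-1\geq2$. For small $\varepsilon>0$, the loop $(1-\varepsilon)w+\varepsilon\gamma$ in this cone lies in $U-w$, which is simply connected. Applying $p\circ r$ to a null-homotopy contracts $\gamma$ in $\operatorname{lk}w$. ∎

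**Theorem 4.2.** *For $m\geq5$ and $k\in\{m-1,m\}$, there is a $k$-dimensional complex that embeds in $S^m$ and has an admissible edge whose contraction does not embed in $S^m$.*

*Proof.* The skeleton $K_m^{(k)}$ embeds in $S^m$ by Theorem 3.9. Its missing faces of dimension at most $k$ are missing faces of $K_m$, so none of them contains $uv$. Thus $uv$ is admissible.

Every face of $X_m$ is the image of a face of $K_m$ of the same dimension, so $K_m^{(k)}/uv=X_m^{(k)}$. The homology sphere $X_m$ has a vertex link that is not simply connected. By Proposition 4.1, $X_m^{(k)}$ does not embed in $S^m$. ∎

In particular, for $m\geq5$ no list of excluded minors, finite or infinite, characterises the complexes that embed topologically in $S^m$.

## 5. Embeddings of minors in one more dimension

To embed a minor, we perform all its contractions at once inside the ambient sphere. The quotient need not be a manifold, but we show that its product with a line is. We follow the method of Daverman, whose related product theorems appear in [7] and [8, §26].

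**Lemma 5.1.** *If $H$ is a minor of $K$, then there is a cell-like simplicial map from a subcomplex of $K$ onto $H$.*

*Proof.* Cell-like simplicial maps can be composed, and can be restricted to preimages of subcomplexes. So it suffices to treat the contraction of one admissible edge $uv$. We reduce to the link condition as in [17, 15].

Any missing face $uv\cup\sigma$ has dimension $\dim K+1$, so $u\cup\sigma$ is a maximal face. Remove all these maximal faces to get $K'$. Then $K'/uv=K/uv$, because the faces $v\cup\sigma$ remain.

Suppose that $\rho\in\operatorname{lk}_{K'}u\cap\operatorname{lk}_{K'}v$ but $uv\cup\rho\notin K'$. No removed face contains $v$, so $uv\cup\rho$ contains a missing face of $K$. This has the form $uv\cup\sigma$ with $\sigma\subset\rho$. Then $u\cup\sigma$ was removed, contradicting $u\cup\rho\in K'$. Hence $uv$ satisfies the link condition in $K'$, and Lemma 3.2 applies. ∎

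**Construction 5.2.** Let $K$ be embedded in $S^m$, where $m\geq4$, and let $f\colon K\to H$ be a cell-like simplicial map. Let $\pi\colon S^m\to Y$ be the quotient map that shrinks each fibre of $f$ to a point.

The equivalence relation is closed, so $Y$ is compact and metrisable. It contains $H$, and $Y-H\cong S^m-K$. Thus $\dim Y\leq m$ by the countable sum theorem. Since $\pi$ is cell-like, $Y$ is an ANR. Put
$$Z=H^{(m-1)},\qquad Z_0=H^{(m-2)}.$$

Over an open simplex $\mathring\tau$ of $H$, the simplicial map $f$ is a projection $\mathring\tau\times T_\tau\to\mathring\tau$. Here $T_\tau$ is a connected compact polyhedron, and $\dim T_\tau\leq m-\dim\tau$ because $\dim K\leq m$. Hence $\pi$ is a homeomorphism over $Y-Z$, and its fibres over $Z-Z_0$ are finite graphs.

For an open set $V\subset Y$ and a subcomplex $C\subset H$, there are isomorphisms
$$H_i(V,V-C;\mathbb Z/2)\cong H_c^{m-i}(V\cap C;\mathbb Z/2), \tag{5.1}$$
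natural under inclusions of open sets. Indeed, the left side is unchanged on taking preimages under $\pi$, since $\pi$ is a homotopy equivalence over open sets. The right side is unchanged by the Vietoris–Begle theorem. For the preimages, (5.1) is Alexander duality.

Taking $i=0$ shows that $Y-Z$ is dense in $Y$. Taking $i=1$ shows that $V-Z_0$ is connected whenever $V$ is.

Call a path in $Y$ *good* if its image consists of finitely many points of $Z-Z_0$ together with the images of countably many geodesic segments in $S^m-\pi^{-1}(Z)$.

**Lemma 5.3.** *Every path in $Y$ can be approximated by good paths.*

*Proof.* We first show that each $y\in Y-Z_0$ has arbitrarily small open neighbourhoods $V_1$ such that any two points of $V_1-Z$ are joined by a good path in $V_1$. This is clear if $y\notin Z$. Otherwise $y$ lies in an open $(m-1)$-simplex $\mathring\tau$, which is open in $Z$.

Choose a neighbourhood basis $V_1\supset V_2\supset\cdots$ of connected open sets such that each $V_j\cap Z$ is a connected subset of $\mathring\tau$. To obtain such a set, start with a small open neighbourhood $O$, remove the components of $O\cap Z$ not containing $y$, and take the component of $y$ in what remains. By (5.1), the map
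$$H_1(V_{j+1},V_{j+1}-Z;\mathbb Z/2)\longrightarrow H_1(V_j,V_j-Z;\mathbb Z/2)$$
is an isomorphism $\mathbb Z/2\to\mathbb Z/2$. Since $V_j$ is connected, the target maps onto $\widetilde H_0(V_j-Z;\mathbb Z/2)$. It follows that every component of $V_j-Z$ meets $V_{j+1}-Z$.

From any point of $V_1-Z$ we can therefore follow a piecewise geodesic path in $V_1-Z$ to a point of $V_2-Z$, then one in $V_2-Z$ to a point of $V_3-Z$, and so on. The concatenation converges to $y$. Joining two such paths at $y$ proves the local statement.

Now let $V\subset Y$ be connected and open. Call two points of $V-Z$ equivalent if a good path in $V$ joins them. By the local statement and the density of $Y-Z$, each $y\in V-Z_0$ determines one equivalence class, namely that of the nearby points outside $Z$. This assignment is locally constant and $V-Z_0$ is connected. So there is only one class.

Finally, cut a given path into short pieces, each lying in a small connected open set. Move the endpoints of the pieces slightly off $Z$, and join consecutive ones by good paths within these sets. ∎

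**Proposition 5.4.** *The space $Y\times\mathbb R$ is homeomorphic to $S^m\times\mathbb R$.*

*Proof.* Call a compact subset of $S^m$ *straight* if it lies in a line in some topological coordinate chart. Since $m\geq4$, general position shows that the maps $D^2\to S^m$ missing a given straight set form an open dense set. By Baire's theorem, the maps missing a countable union of straight sets are dense.

Let $\alpha$ be a good path. We claim that $\Gamma=\pi^{-1}(\alpha([0,1]))$ is such a countable union. Points and geodesic segments are straight. What remains is finitely many fibres $\{y\}\times T_\tau$ with $\dim\tau=m-1$. For an open edge $e$ of the graph $T_\tau$, the set $\mathring\tau\times e$ is open in $S^m$ by invariance of domain. It is therefore a coordinate chart, in which $\{y\}\times e$ lies in a line. This proves the claim.

Given a path and a map of $D^2$ into $Y$, approximate the path by a good path $\alpha$ using Lemma 5.3. Approximate the second map by $\pi\circ\delta$, and perturb $\delta$ so that it misses $\Gamma$. Then $\pi\circ\delta$ misses $\alpha$. So $Y$ has the disjoint arc-disc property.

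By Theorem 2.4, $Y\times\mathbb R$ has the disjoint discs property. As $m+1\geq5$, Theorem 2.3 applies to the cell-like map $\pi\times\mathrm{id}\colon S^m\times\mathbb R\to Y\times\mathbb R$. ∎

We can now bound the effect of an arbitrary sequence of deletions and contractions.

**Theorem 5.5.** *If a simplicial complex embeds in $S^m$, then each of its minors embeds in $S^{m+1}$. For every $m\geq5$, the dimension $m+1$ cannot be lowered.*

*Proof.* For $m\geq4$, Lemma 5.1 and Construction 5.2 place the minor inside $Y$. By Proposition 5.4, $Y$ embeds in $S^m\times\mathbb R\subset S^{m+1}$.

For $m\leq3$, the complex also has a PL embedding in $S^m$. This is classical for $m\leq2$. For $m=3$, approximate the $2$-skeleton by Bing's theorem [3] and fill in the tetrahedra by the PL Schoenflies theorem. Every minor then embeds in $S^m$ itself by Melikhov's theorem [15].

The last statement is Theorem 4.2. ∎

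## References

1. F. D. Ancel and C. R. Guilbault, *Compact contractible $n$-manifolds have arc spines $(n\geq5)$*, Pacific J. Math. 168 (1995), 1–10.
2. D. Attali, A. Lieutier and D. Salinas, *Efficient data structure for representing and simplifying simplicial complexes in high dimensions*, Internat. J. Comput. Geom. Appl. 22 (2012), 279–303.
3. R. H. Bing, *An alternative proof that 3-manifolds can be triangulated*, Ann. of Math. 69 (1959), 37–65.
4. A. Björner and F. H. Lutz, *Simplicial manifolds, bistellar flips and a 16-vertex triangulation of the Poincaré homology 3-sphere*, Experiment. Math. 9 (2000), 275–289.
5. J. L. Bryant, *Approximating embeddings of polyhedra in codimension three*, Trans. Amer. Math. Soc. 170 (1972), 85–95.
6. J. W. Cannon, *Shrinking cell-like decompositions of manifolds. Codimension three*, Ann. of Math. 110 (1979), 83–112.
7. R. J. Daverman, *Detecting the disjoint disks property*, Pacific J. Math. 93 (1981), 277–298.
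8. R. J. Daverman, *Decompositions of Manifolds*, Academic Press, 1986.
9. R. J. Daverman and D. M. Halverson, *The cell-like approximation theorem in dimension 5*, Fund. Math. 197 (2007), 81–121.
10. T. K. Dey, H. Edelsbrunner, S. Guha and D. V. Nekhayev, *Topology preserving edge contraction*, Publ. Inst. Math. (Beograd) 66 (1999), 23–45.
11. R. D. Edwards, *The topology of manifolds and cell-like maps*, Proc. ICM (Helsinki, 1978), 111–127.
12. M. A. Kervaire, *Smooth homology spheres and their fundamental groups*, Trans. Amer. Math. Soc. 144 (1969), 67–72.
13. R. C. Lacher, *Cell-like mappings and their generalizations*, Bull. Amer. Math. Soc. 83 (1977), 495–552.
14. J. Matoušek, M. Tancer and U. Wagner, *Hardness of embedding simplicial complexes in $\mathbb R^d$*, J. Eur. Math. Soc. 13 (2011), 259–295.
15. S. A. Melikhov, *Combinatorics of embeddings*, arXiv:1103.5457.
16. J. Morgan and G. Tian, *Ricci Flow and the Poincaré Conjecture*, Clay Mathematics Monographs 3, 2007.
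17. E. Nevo, *Higher minors and Van Kampen's obstruction*, Math. Scand. 101 (2007), 161–176. Numbering follows arXiv:math/0602531.
18. M. H. A. Newman, *The engulfing theorem for topological manifolds*, Ann. of Math. 84 (1966), 555–571.
19. F. Quinn, *The triangulation of manifolds*, arXiv:1310.7644.
20. C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
21. I. A. Volodin, V. E. Kuznetsov and A. T. Fomenko, *The problem of discriminating algorithmically the standard three-dimensional sphere*, Russian Math. Surveys 29:5 (1974), 71–172.
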